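# An Exact Universal Curve of Complexity versus Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klamut, Kutner and Struzik proposed to measure complexity by the transformation $(S^{max}-S)^m(S-S^{min})^n$ of the entropy $S$. They argued that the most complex state is the one farthest from all simpler states, and that it mixes order with disorder. Their transformation is postulated, and it cannot distinguish states of equal entropy. We take $S^{min}$ and $S^{max}$ to be the extreme entropies compatible with the pair correlations of a state, so that $S^{max}-S$ is its information distance from all Gibbs states with pair interactions. For $N$ objects with $q$ values each, we derive the asymptotically largest complexity at a given entropy, for every $q$ and every order $(m,n)$. The earlier formula is the limit $S\gg\ln N$. On the scale $S\sim\ln N$ it is replaced by a universal curve built from the Curie–Weiss–Potts entropy. For spins we obtain the largest distance with a power-saving error, and we prove that every maximizer is asymptotically a mixture of one configuration and a uniform distribution on $N$ others. We also find the exact leading term of the minimum entropy at uniform means and pair correlations.

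## 1 Introduction

In Gell-Mann's view, complexity vanishes both for perfect order and for complete disorder [1]. Klamut, Kutner and Struzik [2] expressed this view by the measure
$$CX(S;m,n)=(S^{max}-S)^m(S-S^{min})^n,\tag{1}$$
a normalized form of which appears in [3]. However, a function of entropy alone is blind to structure [4]. Independent spins with a suitable bias already maximize (1). Two-level, or core–halo, maximizers are known for other statistical complexities [5, 6], but those measures also depend only on the list of probabilities.

The distance of a state from simpler states has a standard meaning. It is the relative entropy $D_k$ from the Gibbs states with $k$-body interactions [7–9]. Its maximizers for $k=1$ were studied by Ay and Knauf [10]. To our knowledge, the largest value of $D_k$ as a function of entropy has not been found for large systems for any fixed $k\ge2$. Such a curve is known for a different quantity, the neural complexity, where Buzzi and Zambotti [11] obtained the parabola $m=n=1$.

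The closest results concern the least entropy compatible with given marginals. Gavinsky and Pudlák [12] gave lower bounds for exactly $k$-wise independent variables. Albanna et al. [13] treated correlated binary variables. For uniform means $\mu$ and pair moments $\nu$ they proved
$$\ln\frac{N}{1+(N-1)(1-4\mu+4\nu)^2}\le S^{min}\le\ln\Big(1+\frac{N(N+1)}2\Big).\tag{2}$$
In the range $\mu^2\le\nu\le\mu$ available to large systems, the left side stays bounded except at the single point $(\mu,\nu)=(1/2,1/4)$.

The central question of this work is which transformation of entropy follows from the principle of greatest distance. We answer it for pair interactions (Theorems 1 and 2) and determine the structure of the most complex spin states (Theorem 3). We then treat higher interactions (Theorem 4) and replace (2) by an asymptotic equality (Theorem 5).

## 2 Definition of a resolved measure of complexity and its properties

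In this Section we make the measure (1) sensitive to correlations and solve the resulting extremal problem.

### 2.1 The Gell-Mann concept at a finite resolution

A *state* is a probability distribution $P$ on $\{1,\dots,q\}^N$, where $q\ge2$ is fixed and $N$ is large. Logarithms are natural, $S(P)$ is the Shannon entropy, and $h$ is the binary entropy function.

We write $P\sim_kQ$ if $P$ and $Q$ have the same marginals on every set of $k$ sites. The class of $P$ is compact and convex, so the entropies of its members fill an interval $[S_k^{min}(P),S_k^{max}(P)]$. We define the complexity at resolution $k$ by
$$CX_k(P;m,n)=\big(S_k^{max}(P)-S(P)\big)^m\big(S(P)-S_k^{min}(P)\big)^n,\qquad m>0,\ n\ge0,$$
with $0^0=1$. For $k=0$ this is (1), with $S^{min}=0$ and $S^{max}=N\ln q$. The order $(1,0)$ is the distance mentioned above [7–9],
$$D_k(P)=S_k^{max}(P)-S(P)=\inf_R\sum_xP(x)\ln\frac{P(x)}{R(x)},$$
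where $R$ runs over all Gibbs states with at most $k$-body interactions. In particular, $CX_2$ vanishes for independent objects and for every Ising or Potts state, whatever its entropy.

The answer is expressed through one function. Let $e_1,\dots,e_q\in\mathbb R^{q-1}$ be the unit vectors pointing to the vertices of a centred regular simplex. A single-site distribution $\pi$ has variance $v(\pi)=1-|\sum_a\pi(a)e_a|^2$. Put
$$f(\beta)=\max_\pi\Big[S(\pi)-\frac\beta2v(\pi)\Big],\qquad g(s)=\inf_{\beta\ge0}\Big[f(\beta)+\frac\beta2s\Big],\quad s\ge0.\tag{3}$$
The function $g$ is concave and non-decreasing.

The first formula in (3) is the variational problem of the Curie–Weiss–Potts model, whose solution is known [14] (see also [15]). Let $u$ be the uniform single-site distribution, and let $\pi_{a,\theta}=\theta\delta_a+(1-\theta)u$, so that $v(\pi_{a,\theta})=1-\theta^2$. In our normalization the critical values are
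$$\beta_c=\frac{2(q-1)^2\ln(q-1)}{q(q-2)}\quad(\beta_c=1\text{ for }q=2),\qquad\theta_c=\frac{q-2}{q-1}.$$
For $\beta\le\beta_c$ the maximum is attained at $u$. For $\beta\ge\beta_c$ it is attained at $\pi_{a,\theta}$, where $\theta$ increases continuously with $\beta$ from $\theta_c$ towards 1. With $s_c=1-\theta_c^2$ it follows that
$$g(s)=\begin{cases}S\big(\pi_{1,\sqrt{1-s}}\big),&0\le s\le s_c,\\ \ln q-\tfrac12\beta_c(1-s),&s_c\le s\le1,\\ \ln q,&s\ge1.\end{cases}\tag{4}$$
For spins ($q=2$) this is $g(s)=h\big((1-\sqrt{1-s})/2\big)$ on $[0,1]$.

We record two consequences. First, $g(s)=O(s\ln(1/s))$ as $s\to0$. Second, for $0<s\le1$ the infimum in (3) is attained at some $\beta(s)\ge\beta_c$. Since $\beta_c\ge1$ and $f\ge0$,
$$1\le\beta(s)\le(2\ln q)/s.\tag{5}$$

**Theorem 1.** *Fix $q$, $m$ and $n$. Let $0\le S\le N\ln q$ and $S/\ln N\to s\in(0,\infty]$. Then*
$$\max_{S(P)=S}CX_2(P;m,n)=\big(\Gamma_{m,n}(s)+o(1)\big)\,(N\ln q-S)^m\,S^n,$$
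*where*
$$\Gamma_{m,n}(s)=\max_{0\le\varepsilon\le\min(s,1)}\Big(\frac{g(\varepsilon)}{\ln q}\Big)^m\Big(1-\frac\varepsilon s\Big)^n,\qquad\Gamma_{m,n}(\infty)=1.$$
*In particular, for finite $s$ the largest distance $D_2$ is $Ng(s)+o(N)$.*

Thus (1) is the exact asymptotic envelope of $CX_2$ when $S\gg\ln N$, and $\Gamma_{m,n}$ describes the crossover to order. We prove the theorem in the next two subsections.

### 2.2 A universal bound on the entropic span

The main step is to show that a small $S^{min}$ restricts $S^{max}$, for arbitrary marginals.

**Theorem 2.** *Fix $q$ and an integer $r\ge1$, and let $\ell=\lfloor N/r\rfloor$. If $P\sim_{2r}Q$, then*
$$S(Q)\le N\,g\Big(\frac{S(P)}{r(\ln\ell-1)}\Big)+O(\ln N),$$
*uniformly in $P$ and $Q$.*

We compare both entropies with a spectral quantity. If $X$ has law $Q$ on $\ell$ sites, put
$$V=(e_{X_1},\dots,e_{X_\ell}),\qquad M(Q)=\mathbb E\,VV^T,\qquad\Sigma(Q)=\sum_j\frac{\lambda_j}\ell\ln\frac\ell{\lambda_j}.$$
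Here $\lambda_j$ are the eigenvalues of $M=M(Q)$, and $\sum_j\lambda_j=\ell$. Thus $\Sigma$ is the von Neumann entropy of $M/\ell$. Its use as a lower bound on Shannon entropy is standard [16], and the left side of (2) is its Rényi analogue. We need a bound in the opposite direction.

**Lemma 1.** *For $\ell\ge55$ and $\beta\ge1$,*
$$S(Q)\le\ell f(\beta)+\frac\beta2\,\frac{\ell\,\Sigma(Q)}{\ln\ell-1}+\frac12\ln(e\beta\ell).$$

*Proof.* We observe the strong modes of $V$ through Gaussian noise. This way of decomposing a measure comes from Eldan [17] and El Alaoui and Montanari [18]. The noise levels are those of reverse water-filling in rate-distortion theory.

Fix $\tau>0$, and let $V^{(j)}$ be the coordinates of $V$ in an orthonormal eigenbasis of $M$. For each $\lambda_j>\tau$ put
$$Y_j=V^{(j)}+\sigma_j\xi_j,\qquad\sigma_j^2=\frac{\tau\lambda_j}{\lambda_j-\tau},$$
where the $\xi_j$ are standard Gaussians, independent of each other and of $X$. Then $\mathbb EY_j^2/\sigma_j^2=\lambda_j/\tau$. Gaussians maximize entropy at a given second moment, so the mutual information satisfies
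$$I(X;Y)\le\frac12\sum_j\ln_+(\lambda_j/\tau),\qquad\ln_+=\max(\ln,0).\tag{6}$$

Let $W$ have coordinates $V^{(j)}-(1-\tau/\lambda_j)Y_j$ when $\lambda_j>\tau$, and $V^{(j)}$ otherwise. Then $V-W$ is a function of $Y$. These coordinates are orthogonal in $L^2$, and each modified one has second moment $\tau^2/\lambda_j+\tau(\lambda_j-\tau)/\lambda_j=\tau$. Hence
$$M_\tau=\mathbb E\,WW^T\quad\text{has eigenvalues}\quad\min(\lambda_j,\tau).\tag{7}$$

Let $\pi_i$ be the law of $X_i$ given $Y$. Conditional expectation minimizes the mean square error, so $\sum_i\mathbb Ev(\pi_i)\le\operatorname{Tr}M_\tau$. Taking $\tau=1/\beta$ and using (3), we obtain
$$S(Q)\le I(X;Y)+\sum_i\mathbb ES(\pi_i)\le\ell f(\beta)+\frac12\sum_j\psi(\beta\lambda_j),$$
where $\psi(x)=x$ for $x\le1$ and $\psi(x)=1+\ln x$ for $x\ge1$.

At most one eigenvalue exceeds $\ell/2$, and for it $\psi\le\ln(e\beta\ell)$. For $0<\lambda\le\ell/2$, put $y=\ln(\beta\lambda)$ and $L=\ln(\beta\ell)\ge4$. We claim that
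$$e^{-y}\psi(e^y)\le\frac{L-y}{L-1}.$$
For $y\le1$, the left side is at most 1 and the right side is at least 1. On $[1,L-\ln2]$ the left side is the convex function $(1+y)e^{-y}$, so it remains to check the right endpoint. There the claim follows from $2(L^2-1)e^{-L}\le30e^{-4}<\ln2$.

The claim gives $\psi(\beta\lambda)\le\beta\lambda\ln(\ell/\lambda)/(\ln\ell-1)$. Summing over the eigenvalues proves the lemma. ∎

*Proof of Theorem 2.* Choose $r$ disjoint blocks of $\ell$ sites, with corresponding vectors $V_1,\dots,V_r$. The remaining sites carry entropy $O(1)$. Consider the density matrices
$$\rho_j=\mathbb E\Big[\frac{V_1V_1^T}\ell\otimes\dots\otimes\frac{V_jV_j^T}\ell\Big],\qquad0\le j\le r.$$
Each entry involves at most $2r$ sites, so $P$ and $Q$ give the same $\rho_j$.

We use two standard properties of the von Neumann entropy $S(\rho)$ [19]. First, a mixture of pure states has entropy at most that of its weights. Hence $S(\rho_r)\le S(P)$.

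Second, a channel acting on the conditioning system cannot decrease conditional entropy. Let $Q_j^x$ be the law under $Q$ of block $j$, given the configuration $x$ of the earlier blocks. The matrix $\rho_j$ is obtained from $\sum_xQ(x)\,|x\rangle\langle x|\otimes M(Q_j^x)/\ell$ by a channel on the first factor. Hence
$$S(\rho_j)-S(\rho_{j-1})\ge\mathbb E_x\Sigma(Q_j^x).$$

Summing over $j$ gives $\sum_j\mathbb E_x\Sigma(Q_j^x)\le S(P)$. Now apply Lemma 1 to every $Q_j^x$ and use the chain rule. With $s_0=S(P)/(r(\ln\ell-1))$,
$$S(Q)\le N\Big[f(\beta)+\frac\beta2s_0\Big]+\frac r2\ln(e\beta\ell)+O(1),\qquad\beta\ge1.$$
If $s_0\ge1$, the theorem is trivial. Otherwise take $\beta=\beta(s)$ with $s=\max(s_0,1/N)$. The bracket is then at most $g(s_0)+g(1/N)$. Both $Ng(1/N)$ and, by (5), $\ln\beta$ are $O(\ln N)$. ∎

### 2.3 Optimally mixed states

To attain the bound we need a state of small entropy whose pairs of sites look completely disordered. Algebraic constructions provide such states for special marginals. The next lemma covers all marginals and all alphabets.

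**Lemma 2.** *For every fixed single-site distribution $\pi$ there is a state $R_\pi\sim_2\pi^{\otimes N}$ with $S(R_\pi)\le\ln N+O(\ln\ln N)$.*

*Proof.* We take a random sample and cancel its errors by a small admixture, in the spirit of [20]. The admixture is built with Krivine's sine substitution [21].

Discard the values with $\pi(a)=0$; we may assume that at least two remain. Let $(\varphi_\alpha)$ be an orthonormal basis of the mean-zero functions in $L^2(\pi)$, and put $\Phi(x)=(\varphi_\alpha(x_i))_{i,\alpha}\in\mathbb R^d$, where $N\le d<qN$. For a $d\times d$ matrix $B$, let $B^\circ$ be $B$ with its single-site diagonal blocks replaced by zero. In operator norm, $\|B^\circ\|\le2\|B\|$. A state has the pair marginals of $\pi^{\otimes N}$ exactly when
$$\mathbb E\Phi=0,\qquad(\mathbb E\,\Phi\Phi^T)^\circ=0.\tag{8}$$

Under $\pi^{\otimes N}$ the vector $\Phi$ is centred and isotropic. By Hoeffding's inequality it is subgaussian, with a constant depending only on $\pi$. For $T\ge d$ independent copies of such a vector, the empirical second-moment matrix is within $O(\sqrt{d/T})$ of the identity in operator norm, with probability at least $1-2e^{-d}$ [22, Theorem 4.6.1]. The empirical mean has mean square length $d/T$. With $T=\lceil N\ln^4N\rceil$, some empirical distribution $R_0$ therefore satisfies (8) up to errors of norm $O(\ln^{-2}N)$.

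Put $p=1/\ln N$. The state $R_\pi=(1-p)R_0+pR_1$ satisfies (8) if $R_1$ has certain prescribed moments $\mathbb E\Phi=y$ and $(\mathbb E\,\Phi\Phi^T)^\circ=C$, where $|y|$ and $\|C\|$ are $O(1/\ln N)$.

To construct $R_1$, fix $c>0$ such that $2c\sum_\alpha|\varphi_\alpha(a)|\le1$ for all $a$. Put $B=c^{-2}(C-yy^T)^\circ$, so that $\|B\|=o(1)$. The matrix with entries $\delta_{IJ}+\sin(\frac\pi2B_{IJ})$ differs from $\mathbb 1+\frac\pi2B$ by a symmetric matrix with absolute row sums $O(\sum_JB_{IJ}^2)=O(\|B\|^2)$. It is therefore positive definite for large $N$.

Let $\xi$ be a centred Gaussian vector with this covariance, and let $z=y+c\operatorname{sign}\xi$, coordinatewise. The identity $\mathbb E\operatorname{sign}\xi_I\operatorname{sign}\xi_J=\frac2\pi\arcsin\mathbb E\xi_I\xi_J$ gives $\mathbb Ez=y$ and $(\mathbb Ezz^T)^\circ=C$. Given $z$, draw the sites independently, site $i$ with the law
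$$a\mapsto\pi(a)\Big(1+\sum_\alpha z_{i\alpha}\varphi_\alpha(a)\Big).$$
These are probability distributions by the choice of $c$, and the resulting state has the prescribed moments.

By Carathéodory's theorem, some state $R_1$ on $O(N^2)$ configurations has the same moments. Then $S(R_\pi)\le\ln2+\ln T+p\,O(\ln N)$, as required. ∎

*Proof of Theorem 1.* Let $P_0$ be uniform on the $q$ constant configurations, and put
$$P_\varepsilon=(1-\varepsilon)P_0+\varepsilon R_u,\qquad Q_\theta=\frac1q\sum_a\pi_{a,\theta}^{\otimes N}.\tag{9}$$
When $\theta^2=1-\varepsilon$, both states have the pair marginals $(1-\varepsilon)\delta_{ab}/q+\varepsilon/q^2$. For $\varepsilon>s_c$ these marginals are also produced by a mixture of $Q_{\theta_c}$ and $Q_0$. Concavity of entropy, formula (4) and Lemma 2 give
$$S_2^{max}(P_\varepsilon)\ge Ng(\varepsilon),\qquad S_2^{min}(P_\varepsilon)\le(\varepsilon+o(1))\ln N.\tag{10}$$

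Suppose first that $s<\infty$, so that $N\ln q-S\sim N\ln q$. Fix $\varepsilon\in(0,1]$ with $\varepsilon<s$. By (10), for large $N$ the class of $P_\varepsilon$ contains a state of entropy exactly $S$. Its complexity is at least
$$N^mS^n\big[g(\varepsilon)^m(1-\varepsilon/s)^n-o(1)\big].$$
Continuity in $\varepsilon$ gives the lower bound.

Conversely, let $S(P)=S$ and write $S_2^{min}(P)=\varepsilon\ln N$, so that $\varepsilon\le s+o(1)$. Apply Theorem 2 with $r=1$ to the two extreme members of the class. It gives $S_2^{max}(P)\le N(g(\varepsilon)+o(1))$, uniformly in $P$. This is the matching upper bound, because values $\varepsilon>1$ do not increase $g$.

For $s=\infty$ the upper bound is trivial. The class of $R_u$ has $S_2^{max}=N\ln q$ and $S_2^{min}=o(S)$, so it contains a state attaining the bound asymptotically. ∎

### 2.4 Structure of the most complex states

For spins the rising part of the curve can be found much more precisely, and this precision identifies the maximizers.

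Let $N^*$ be the least order of a Hadamard matrix that exceeds $N$. If $N+1$ is a power of two, then $N^*=N+1$. In general $N^*-N=O(N^{0.525})$. Indeed, Hadamard matrices of order $2(p+1)$ exist for all odd primes $p$ [23], and $[x-x^{0.525},x]$ contains a prime for large $x$ [24].

**Theorem 3.** *Let $q=2$, fix $\delta>0$, and let $S=\varepsilon\ln N+h(\varepsilon)$ with $\delta\le\varepsilon\le1-\delta$. Then*
$$\max_{S(P)=S}D_2(P)=N\,h\Big(\frac{1-\sqrt{1-\varepsilon}}2\Big)+O\Big(\ln N+\frac{N^*-N}{\ln N}\Big).$$
*Moreover, suppose that $S(P)=S$ and that $D_2(P)$ is within $o(N/\ln N)$ of this maximum. Then the probabilities of $P$, in decreasing order, are within $o(1)$ in $\ell^1$ norm of*
$$\big(1-\varepsilon,\ \underbrace{\varepsilon/N,\dots,\varepsilon/N}_{N},\ 0,\dots,0\big).\tag{11}$$

In this regime the mixture of order and disorder proposed in [2] is therefore necessary. Its disordered component occupies only $N$ of the $2^N$ configurations.

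*Proof.* We write configurations as vectors in $\{\pm1\}^N$. Constants may depend on $\delta$.

*Step 1: the lower bound.* Normalize a Hadamard matrix of order $N^*$ so that its first column consists of ones, and keep $N$ other columns. A uniformly chosen row has a law $R\sim_2u^{\otimes N}$.

Mix $R$, with weight $\varepsilon_1$, with the all-plus configuration. The mixture has $\mathbb EX_i=\mathbb EX_iX_j=1-\varepsilon_1$ for $i\ne j$, and entropy at most $\varepsilon_1\ln N^*+h(\varepsilon_1)$. Choose $\varepsilon_1$ to make this bound equal to $S$. Then $\varepsilon-\varepsilon_1=O((N^*-N)/(N\ln N))$.

Put $\theta=\sqrt{1-\varepsilon_1}$. The mixture of the product states with magnetizations $\pm\theta$ and weights $(1\pm\theta)/2$ has the same moments, and its entropy is at least $Ng(\varepsilon_1)$. The class thus contains a state of entropy $S$ with $D_2\ge Ng(\varepsilon_1)-S$. This is the required lower bound.

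*Step 2: a strictly concave form of Lemma 1.* Let $S(P)=S$, and let $X$ have a law $Q\sim_2P$. Use the construction (6)–(7) with $\ell=N$ and $\tau=2$. Put
$$v_i=\mathbb E\operatorname{Var}(X_i\mid Y,X_1,\dots,X_{i-1})\in[0,1].$$
For spins $S(\pi)=g(v(\pi))$. The chain rule and Jensen's inequality therefore give $S(Q)\le I(X;Y)+\sum_ig(v_i)$.

If $z_i=1$ and $z_j=0$ for $j>i$, then $z\cdot W$ equals $X_i$ minus a function of $Y,X_1,\dots,X_{i-1}$. Hence $z^TM_\tau z\ge v_i$. The minimum of $z^T(\mathbb 1+M_\tau)z$ over such $z$ is the ratio of the leading principal minors of orders $i$ and $i-1$, and it is at least $1+v_i$. Consequently
$$\sum_iv_i\le\operatorname{Tr}M_\tau,\qquad\sum_i\ln(1+v_i)\le\ln\det(\mathbb 1+M_\tau).\tag{12}$$

The expansion $g(x)=\ln2-\sum_{j\ge1}(1-x)^j/(2j(2j-1))$ shows that $g'\ge1/2$ and $g''\le-1/6$ on $(0,1)$. Put
$$b=g'(\varepsilon),\qquad\Delta(x)=\frac{x-\varepsilon}{1+\varepsilon}-\ln\frac{1+x}{1+\varepsilon}.$$
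Since $\Delta(\varepsilon)=\Delta'(\varepsilon)=0$ and $\Delta''\le1$, on $[0,1]$ we have
$$g(x)\le g(\varepsilon)+b(x-\varepsilon)-\Delta(x)/6.$$
The right side is a constant plus a combination of $x$ and $\ln(1+x)$ with positive coefficients. So (6), (7) and (12) yield
$$S(Q)\le\sum_j\big[g(\varepsilon)+b(\lambda_j-\varepsilon)-\kappa(\lambda_j)\big],\tag{13}$$
where
$$\kappa(\lambda)=\begin{cases}\Delta(\lambda)/6,&\lambda\le2,\\ \Delta(2)/6+b(\lambda-2)-\frac12\ln(\lambda/2),&\lambda\ge2.\end{cases}$$
Each summand in (13) is $O(\ln N)$.

*Step 3: the entropy constraint.* Let $\gamma>0$ be a constant chosen below. Call an eigenvalue *large* if it exceeds $\gamma N$. There are at most $1/\gamma$ of these. Let $J$ index the other eigenvalues, and put $\varepsilon'=N^{-1}\sum_J\lambda_j$. Then (13) becomes
$$S(Q)\le Ng(\varepsilon)+bN(\varepsilon'-\varepsilon)-\sum_J\kappa(\lambda_j)+O(\ln N).\tag{14}$$

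With $\eta(x)=-x\ln x$, define three non-negative quantities:
$$K(\lambda)=\lambda\ln\frac\lambda\varepsilon-\lambda+\varepsilon,\qquad\omega=\sum_{j\notin J}\eta\Big(\frac{\lambda_j}N\Big)-\eta(1-\varepsilon'),\qquad\zeta=S-\Sigma(P).$$
Here $\omega\ge0$ by subadditivity of $\eta$, and $\zeta\ge0$ as in the proof of Theorem 2. We have
$$\lambda\ln\frac N\lambda=\lambda\ln\frac N\varepsilon-K(\lambda)-(\lambda-\varepsilon),\qquad S=\varepsilon\ln\frac N\varepsilon+\eta(1-\varepsilon).$$
Substituting these into the definition of $\zeta$ gives
$$(\varepsilon'-\varepsilon)\Big(\ln\frac N\varepsilon-1\Big)+\eta(1-\varepsilon')-\eta(1-\varepsilon)=\frac1N\sum_JK(\lambda_j)-\omega-\zeta+O(1/N).$$

The difference quotients of the concave function $\eta$ at the interior point $1-\varepsilon$ are bounded. The left side therefore equals $(\varepsilon'-\varepsilon)\Lambda$, where $|\Lambda-\ln N|\le C_0$ and $C_0$ depends only on $\delta$. We now set $\gamma=\delta e^{-C_0-1}$. Eliminating $\varepsilon'-\varepsilon$ from (14), we find
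$$S(Q)\le Ng(\varepsilon)+O(\ln N)-\frac{bN}\Lambda(\omega+\zeta)-\sum_J\Big[\kappa(\lambda_j)-\frac b\Lambda K(\lambda_j)\Big].\tag{15}$$

*Step 4: the sign of the last sum.* Put $w(\lambda)=(\lambda-\varepsilon)^2/(1+\lambda)$. We claim that, for some $c>0$ and all large $N$,
$$\kappa(\lambda)-\frac b\Lambda K(\lambda)\ge\frac{c\,w(\lambda)}{\ln N},\qquad0\le\lambda\le\gamma N.\tag{16}$$

On $[0,40]$, the function $\kappa$ is at least a positive constant times $(\lambda-\varepsilon)^2$. This holds because $\Delta''\ge1/9$ on $[0,2]$ and $\kappa$ increases beyond 2. Since $K\le(\lambda-\varepsilon)^2/\varepsilon$ and $\Lambda\to\infty$, the claim follows on this interval.

For $\lambda\ge40$ we have $w\le\lambda$, and the left side of (16) is at least
$$b\Big[\lambda\,\frac{\Lambda-\ln(\lambda/\varepsilon)}\Lambda-2-\ln\lambda\Big].$$
If $40\le\lambda\le\sqrt N$, the fraction is at least $1/3$, so the bracket is at least $\lambda/6$. If $\sqrt N\le\lambda\le\gamma N$, the numerator is at least 1 by the choice of $\gamma$, so the bracket is at least $\lambda/(2\ln N)$. This proves (16).

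Together, (15) and (16) give $S_2^{max}(P)\le Ng(\varepsilon)+O(\ln N)$, which completes the first assertion.

*Step 5: the structure.* If $P$ is nearly maximal, then $S_2^{max}(P)\ge Ng(\varepsilon)-o(N/\ln N)$. By (15) and (16), the quantities $\omega$, $\zeta$ and $N^{-1}\sum_Jw(\lambda_j)$ all tend to zero. The Cauchy–Schwarz inequality gives
$$\sum_J|\lambda_j-\varepsilon|\le\Big(2N\sum_Jw(\lambda_j)\Big)^{1/2}=o(N).$$
Hence $\varepsilon'=\varepsilon+o(1)$, and a large eigenvalue exists. Two or more would force $\omega\ge2\gamma\ln2$. So the spectrum of $M/N$, padded with zeros, is within $o(1)$ of (11).

Finally, consider the Gram matrix $G_{xy}=\sqrt{P(x)P(y)}\;x\cdot y/N$. It has the same non-zero spectrum as $M/N$, and its diagonal is $P$. Its quantum relative entropy with respect to $\operatorname{diag}P$ equals $S(P)-\Sigma(P)=\zeta$. The quantum Pinsker inequality [19] gives $\|G-\operatorname{diag}P\|_1\le\sqrt{2\zeta}$ in trace norm. The $\ell^1$ distance between ordered spectra is at most the trace norm of the difference [25], which proves (11). ∎

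### 2.5 Entropic susceptibility and critical behavior

The entropic susceptibility of [2] is the derivative of complexity with respect to entropy. For the limiting distance curve, (3) gives
$$\chi(s)=g'(s)=\beta(s)/2,\qquad0<s<1.$$
The susceptibility is thus half the inverse temperature of the mean-field model, although no such model enters the definition of $CX_2$.

It diverges logarithmically as $s\to0$. For $q\ge3$ it is constant on the coexistence interval $[s_c,1)$. At $s=1$, where the curve reaches its maximum, it jumps from $\beta_c/2$ to zero. Hence the greatest distance from pair interactions is first reached exactly at the critical temperature of the Curie–Weiss–Potts model.

### 2.6 Higher resolutions

**Theorem 4.** *Let $q=2$, let $k\in\{2r,2r+1\}$ be fixed with $r\ge1$, and let $S/\ln N\to s\in(0,\infty)$. With $x=\min(s/r,1)$,*
$$x\ln2-o(1)\le\frac1N\max_{S(P)=S}D_k(P)\le g(x)+o(1).$$
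*The upper bound is attained for $k=2$ and $k=3$. For every $k$, the maximum is $(1-o(1))N\ln2$ if and only if $s\ge r$.*

*Proof.* The upper bound follows from Theorem 2.

Dual BCH codes give a state $R\sim_{2r+1}u^{\otimes N}$ on at most $2(2N)^r$ configurations [26]. For $0<\varepsilon<x$ and large $N$, the state $(1-\varepsilon)P_0+\varepsilon R$ has entropy below $S$. Its class contains $(1-\varepsilon)P_0+\varepsilon u^{\otimes N}$, whose entropy is at least $\varepsilon N\ln2$. Taking a member of entropy $S$ and letting $\varepsilon\to x$ gives the lower bound.

For $r=1$ the class also contains $Q_\theta$ with $\theta^2=1-\varepsilon$, because the second moments agree and the first and third moments vanish. This gives equality for $k=2,3$. The last assertion holds because $g(x)<\ln2$ for $x<1$. ∎

## 3 Fingerprint of the curve in the perfect gas

The example of [2] is a gas whose particles occupy the left or the right half of a container. Write $x_i\in\{0,1\}$ for the position of particle $i$. For identical particles the pair statistics reduce to two numbers,
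$$\mu=\mathbb Ex_i,\qquad\nu=\mathbb Ex_ix_j\quad(i\ne j).$$
This is also the setting of (2). By exchanging the two halves we may assume $\mu\le1/2$.

**Theorem 5.** *For fixed $0<\mu\le1/2$ and $\mu^2\le\nu\le\mu$,*
$$S_2^{min}=(\varepsilon^*+o(1))\ln N,\qquad\varepsilon^*=\begin{cases}\mu^2/\nu,&\nu\le\mu/2,\\ 4(\mu-\nu),&\nu\ge\mu/2.\end{cases}$$

*Proof.* Put $p=\min(1/2,\nu/\mu)$. In both cases
$$\varepsilon^*=\frac{\mu-\nu}{p(1-p)}=\frac{2\mu}p-\frac\nu{p^2}.$$

For the upper bound, take the state of Lemma 2 for the Bernoulli($p$) distribution, with weight $\varepsilon^*$. Add the all-one configuration with weight $\mu-\varepsilon^*p$ and the all-zero configuration with weight $1-\mu-\varepsilon^*(1-p)$. These two weights are $0$ and $1-\mu^2/\nu$ in the first case, and $2\nu-\mu$ and $1-3\mu+2\nu$ in the second, so they are non-negative. The mixture has moments $\mu$ and $\nu$, and entropy at most $(\varepsilon^*+o(1))\ln N$.

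For the lower bound, let $X$ have any law $P$ with these moments. Fix a configuration $x$ of density $y=N^{-1}\sum_ix_i\in(0,1)$, and put $F(X)=\sum_i(x_i-y)X_i$. The coefficients sum to zero, so
$$\mathbb EF(X)^2=(\mu-\nu)Ny(1-y),\qquad F(x)=Ny(1-y).$$
Since $P(x)F(x)^2\le\mathbb EF(X)^2$, we obtain $P(x)\le1/(Ny(1-y))$. Let $A$ be the set of configurations with $y(1-y)\ge1/\ln N$. Then
$$S(P)\ge P(A)\,(\ln N-\ln\ln N).$$

It remains to bound $P(A)$. The parabola $\phi(y)=1-(1-y/p)^2$ satisfies $\phi\le1$, $\phi(0)=0$ and $\phi(1)\le0$. Outside $A$ the density is within $O(1/\ln N)$ of 0 or 1, so there $\phi\le O(1/\ln N)$. The density of $X$ has first two moments $\mu$ and $\nu+O(1/N)$. Hence $P(A)\ge\mathbb E\phi-o(1)=\varepsilon^*-o(1)$. ∎

On the edge $\nu=\mu^2$ the lower bound is already in [12]. For the retinal parameters $\mu=0.1$ and $\nu=0.011$ discussed in [13], the bounds (2) place $S_2^{min}$ between a constant and about $2\ln N$. Theorem 5 gives $S_2^{min}\sim\frac{10}{11}\ln N$.

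Now let the gas start in a half chosen by a fair coin. Let each particle change sides independently at rate $1/2$, as in the Ehrenfest model. The state at time $t$ is $Q_\theta$ of (9), with $\theta=e^{-t}$. Thus $\mu=1/2$ and $\nu=(1+e^{-2t})/4$. Theorems 2 and 5, together with (10), give
$$\frac{S_2^{min}}{\ln N}\to1-e^{-2t},\qquad\frac{S_2^{max}}N\to g(1-e^{-2t}).$$
At every time, the pair statistics of this gas have asymptotically the largest entropic span that their $S_2^{min}$ permits. Free expansion therefore traces out the whole rising part of the universal curve.

## 4 Concluding remarks

The proposal of [2] has three parts: a non-linear transformation of entropy, a principle of greatest distance, and an optimal mixture of order and disorder. At the resolution of pair correlations we have connected them by theorems. The largest complexity at a given entropy is an explicit curve for every alphabet and every order $(m,n)$, and formula (1) is its limit for $S\gg\ln N$. On the rising part of the spin distance curve, every maximizer has the form (11).

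Two questions remain open. For $k\ge4$, Theorem 4 locates the entropy at which the distance saturates, but it only bounds the curve below that point. The finer asymptotics and the structure in Theorem 3 are proved only for spins, with $\varepsilon$ bounded away from 0 and 1.

## References

1. M. Gell-Mann, What is complexity?, *Complexity* 1 (1995) 16.
2. J. Klamut, R. Kutner, Z. R. Struzik, Towards a universal measure of complexity, *Entropy* 22 (2020) 866; arXiv:2006.01900.
3. J. S. Shiner, M. Davison, P. T. Landsberg, Simple measure for complexity, *Phys. Rev. E* 59 (1999) 1459.
4. J. P. Crutchfield, D. P. Feldman, C. R. Shalizi, Comment I on "Simple measure for complexity", *Phys. Rev. E* 62 (2000) 2996.
5. X. Calbet, R. López-Ruiz, Tendency towards maximum complexity in a nonequilibrium isolated system, *Phys. Rev. E* 63 (2001) 066116.
6. A. Sharma, A unified discrete and continuous theory of core–halo complexity maximizers, arXiv:2607.17907.
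7. S. Amari, Information geometry on hierarchy of probability distributions, *IEEE Trans. Inf. Theory* 47 (2001) 1701.
8. T. Kahle, E. Olbrich, J. Jost, N. Ay, Complexity measures from interaction structures, *Phys. Rev. E* 79 (2009) 026201.
9. T. Galla, O. Gühne, Complexity measures, emergence, and multiparticle correlations, *Phys. Rev. E* 85 (2012) 046209.
10. N. Ay, A. Knauf, Maximizing multi-information, *Kybernetika* 42 (2006) 517.
11. J. Buzzi, L. Zambotti, Approximate maximizers of intricacy functionals, *Probab. Theory Relat. Fields* 153 (2012) 421.
12. D. Gavinsky, P. Pudlák, On the joint entropy of $d$-wise-independent variables, arXiv:1503.08154.
13. B. F. Albanna, C. Hillar, J. Sohl-Dickstein, M. R. DeWeese, Minimum and maximum entropy distributions for binary systems with known means and pairwise correlations, *Entropy* 19 (2017) 427.
14. R. S. Ellis, K. Wang, Limit theorems for the empirical vector of the Curie–Weiss–Potts model, *Stoch. Process. Appl.* 35 (1990) 59.
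15. P. Harremoës, F. Topsøe, Inequalities between entropy and index of coincidence derived from information diagrams, *IEEE Trans. Inf. Theory* 47 (2001) 2944.
16. F. Bach, Information theory with kernel methods, *IEEE Trans. Inf. Theory* 69 (2023) 752.
17. R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, arXiv:1811.11530.
18. A. El Alaoui, A. Montanari, An information-theoretic view of stochastic localization, *IEEE Trans. Inf. Theory* 68 (2022) 7423.
19. J. Watrous, *The Theory of Quantum Information*, Cambridge University Press, 2018, Chapter 5.
20. N. Alon, O. Goldreich, Y. Mansour, Almost $k$-wise independence versus $k$-wise independence, *Inf. Process. Lett.* 88 (2003) 107.
21. J.-L. Krivine, Constantes de Grothendieck et fonctions de type positif sur les sphères, *Adv. Math.* 31 (1979) 16.
22. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
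23. R. E. A. C. Paley, On orthogonal matrices, *J. Math. and Phys.* 12 (1933) 311.
24. R. C. Baker, G. Harman, J. Pintz, The difference between consecutive primes, II, *Proc. London Math. Soc.* 83 (2001) 532.
25. R. Bhatia, *Matrix Analysis*, Springer, 1997, Chapters III–IV.
26. N. Alon, L. Babai, A. Itai, A fast and simple randomized parallel algorithm for the maximal independent set problem, *J. Algorithms* 7 (1986) 567.
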